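\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{{\noindent\bf Proof.}}{{\hfill\rule{0.5em}{1.5ex}}\vspace{1em}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\R}{{\mathbb R}}

\title{Yao Spanners Have Angle Threshold\\ $\pi/2$ in the Plane and $\pi/3$ in Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Yao graph can be built from any partition of space into convex cones. We
show that every partition of angle at most $\theta$ gives an undirected spanner
if and only if $\theta\le\pi/2$ in the plane, and if and only if $\theta\le\pi/3$
in each dimension $d\ge3$. We also show that no partition of $\R^d$ into fewer
than $(4/3)^{d/4}$ convex cones gives a spanner, so the least number of cones
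that does is $2^{\Theta(d)}$.
\end{abstract}

\section{Introduction}
Let $V$ be a finite set of points in $\R^d$, called \emph{nodes}. A \emph{cone
partition} $\C$ divides $\R^d\setminus\{0\}$ into finitely many convex cones
with apex $0$. In the plane we follow the usual convention: the cones are the
sectors between consecutive \emph{rays} of $\C$, and each contains its clockwise
ray. The rays need not be equally spaced. We say that $\C$ has \emph{angle at
most $\theta$} if any two vectors in a common cone make an angle smaller than
$\theta$. For example, the four quadrants have angle at most $\pi/2$.

The \emph{Yao graph}~\cite{Yao} $Y(\C)$ is defined as follows. For each node $p$
and each cone $C\in\C$ such that $p+C$ contains a node, join $p$ to a nearest
such node in the Euclidean metric, with any rule for ties. Paths may use an edge
in either direction, and $\delta(a,b)$ denotes the length of a shortest path from
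$a$ to $b$. We call $Y(\C)$ a \emph{spanner} if there is a constant $t$,
depending only on $\C$, such that $\delta(a,b)\le t|ab|$ for every $V$ and all
$a,b\in V$. We write $Y_k$ for the planar graph with $k$ equal cones.

A short induction shows that $Y(\C)$ is a spanner in any dimension when its
angle is bounded away from $\pi/3$; see the appendix of~\cite{BDD}. Wider cones
have been treated one graph at a time. El~Molla~\cite{Molla} showed that $Y_2$
and $Y_3$ are not spanners. Bose et al.~\cite{BDD} proved that $Y_4$ is one, and
their stretch factor was later reduced to $54.62$~\cite{DN} and then to
$16.54$~\cite{BHST}. Separate arguments handle $Y_6$~\cite{DR} and
$Y_5$~\cite{Barba}. All of these concern equal cones in the plane. Fischer,
Lukovszki and Ziegler~\cite{FLZ} considered general cone partitions and asked how
few cones a spanner needs. The induction above works with $2^{d+o(d)}$ cones, and
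we know of no published lower bound that is superlinear in $d$.

In this paper we determine how wide the cones may be, and we determine their
least number up to a constant factor in the exponent.
\begin{enumerate}
\item In the plane, \emph{every} partition of angle at most $\pi/2$ gives a
spanner. This fails for every larger angle.
\item For $d\ge3$, every partition of angle at most $\pi/3$ gives a spanner. This
too fails for every larger angle, so the $\pi/2$ theorem of~\cite{BDD} is
particular to the plane.
\item Every partition of $\R^d$ that gives a spanner has at least $(4/3)^{d/4}$
cones, whatever their shapes and sizes.
\end{enumerate}
The negative results hold for the undirected graph and for all ways of breaking
ties. The first result uses the theorem on $Y_4$ in one special case, so it does
not reprove that theorem.

Section~\ref{sec:plane} treats the plane and contains most of the work.
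Section~\ref{sec:space} treats higher dimensions, first the angle and then the
number of cones.

\section{$Y(\C)$: in the Plane}
\label{sec:plane}
For distinct nodes $p$ and $w$, the edge from $p$ \emph{aimed at} $w$ is the edge
that $p$ selects in the cone containing $w-p$. Its length is at most $|pw|$.

Until the end of the proof of Theorem~\ref{thm:plane}, $\C$ is a planar partition
of angle at most $\pi/2$. Turning $V$ counterclockwise by a tiny angle does not
change the graph, so we assume that no line through two nodes is parallel to a
ray of $\C$. The boundary convention then plays no role, and we may rotate or
reflect $V$ and $\C$ together.

The proof is an induction on distance. Its main step says that if an edge passes
close to the node at which it is aimed, then short paths lead to a closer pair of
nodes (Lemma~\ref{lem:main}). To prove this we suppose otherwise, grow two long
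and nearly parallel paths (Lemmas~\ref{lem:pass} and~\ref{lem:channel}), and then
force a crossing (Lemma~\ref{lem:climb}). As in~\cite{BDD}, crossings are useful
because of the following fact.

\begin{proposition}\label{prop:cross}
If two segments shorter than $\sqrt2$ intersect, then an endpoint of one is at
distance less than $1$ from an endpoint of the other.
\end{proposition}
Indeed, the segments are the diagonals of a convex quadrilateral. One of its
angles is at least $\pi/2$, and the two sides at that angle cannot both have
length $1$ or more. If the quadrilateral is degenerate, an endpoint of one segment
lies on the other, and the claim is immediate.

We now fix the setting of Lemmas~\ref{lem:pass}--\ref{lem:climb}. Let
$0<\kappa\le1/4$. Let $\sigma>0$ be the least angle between two distinct
directions among the rays of $\C$ and their opposites, and put
\[
m=\sqrt\kappa/2,\qquad \beta=\min\{\sigma,\,m/2\}.
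\]
Constants in $O(\cdot)$ depend only on $\C$ and $\kappa$. Fix two nodes $a,b$. Call
a node \emph{red} if it is within graph distance $K$ of $a$, and \emph{blue} if it
is within graph distance $K$ of $b$. The three lemmas assume:
\begin{description}
\item[(S)] Every red node is at distance at least $1$ from every blue node.
\end{description}
The paths they construct grow from $a$ and $b$, and their total length is bounded
in terms of $\C$ and $\kappa$ alone. We take $K$ larger than this bound, so each
path keeps the color of its first node.

In a given coordinate frame, the \emph{offset} of two points is their horizontal
distance, and their \emph{gap} is their vertical distance. A vector \emph{rises}
if its $y$-component is positive. It is \emph{flat} if it makes an angle smaller
than $\beta$ with the horizontal, and \emph{steep} otherwise. A steep vector that
rises by $t$ has length at most $t/\sin\beta$. We use two consequences of (S).
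\begin{description}
\item[F1] A red edge and a blue edge, both shorter than $\sqrt2$, do not intersect.
\item[F2] Let $p,q$ be nodes of opposite colors with gap at most $1-\kappa/2$. Then
their offset is at least $m$. If $q$ is above and to the right of $p$, then in the
cone containing $q-p$, every vector that points left rises and is steep. The same
holds with left and right exchanged.
\end{description}
F1 is Proposition~\ref{prop:cross}. In F2, the offset is at least
$\sqrt{\kappa-\kappa^2/4}\ge m$. So $q-p$ makes an angle of at least
$\arctan m\ge m/2$ with the vertical, and the rest follows because the cone has
angle at most $\pi/2$.

A \emph{bridge} $(s,e,w)$ consists of an edge from $s$ to $e$, called the
\emph{base}, and a node $w$ of the opposite color, such that
\begin{enumerate}
\item[(a)] the base is aimed at $w$, and $|sw|<\sqrt2$;
\item[(b)] the distance $h$ from $w$ to the segment $se$ is at most $1-\kappa$.
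\end{enumerate}
We call $h$ the \emph{height} of the bridge. By (S), the point of the base nearest
to $w$ is an interior point. It is within less than $1/\sqrt2$ of an endpoint, so
$h>1/\sqrt2$.

\begin{lemma}\label{lem:pass}
Let $(s,e,w)$ be a bridge of height $h$. There is a path $P$ from $w$, of length
$O(1)$ and with edges shorter than $\sqrt2$, whose last edge $pp'$ is the base of a
bridge $(p,p',f)$, where $f\in\{s,e\}$, of height $h-\Delta$ with $\Delta\ge0$.
If $\Delta<m\tan\beta$, then:
\begin{enumerate}
\item[(i)] $f=e$;
\item[(ii)] the directions of $e-s$ and $p'-p$ differ by at most $\Delta/m$, and a
ray of $\C$ lies between them;
\item[(iii)] $P$ stays within $3\Delta/m$ of the line through $w$ parallel to $se$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the frame so that $w=(0,0)$, $s=(-u,h)$ and $e=(v,h)$, with $u,v>0$. Let $G$
be the cone containing $e-s$ and $w-s$. Let $\Sigma$ be the box $-u<x<v$,
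$0\le y<h$. Start at $w$. While the current node $p$ lies in $\Sigma$, follow the
edge aimed at $e$ if $p\in s+G$, and the edge aimed at $s$ otherwise.

We claim that at each step the target is at distance less than $\sqrt2$, the edge
rises, and the edge is steep unless it is aimed at $e$ and points right. Let
$g\le h$ be the gap between $p$ and the base.

\paragraph{Case 1:} $p\in s+G$. Then $|se|\le|sp|$. If $u'$ and $v'$ are the
offsets of $p$ from $s$ and $e$, this says $(u'+v')^2\le u'^2+g^2$. Hence $v'<g$
and $|pe|<\sqrt2$. It also shows that the angle of $\triangle spe$ at $p$ is acute,
so its angles $\alpha_s$ and $\alpha_e$ at $s$ and $e$ sum to more than $\pi/2$. The
cone $G$ contains the directions $-\alpha_s$ and $0$. It therefore cannot contain
$\alpha_e$, which is the direction of $e-p$. So the cone containing $e-p$ lies
counterclockwise of $G$, and all of its vectors rise. By F2, those that point left
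are steep.

\paragraph{Case 2:} $p\notin s+G$. Let $p_0$ be the last earlier node in $s+G$, and
let $p_1$ be its successor. Let $C$ be the cone containing $e-p_0$ and $p_1-p_0$.
Neither $p_1$ nor $p$ is in $s+G$, so both lie below the line through $s$ and
$p_0$. Thus the four vectors
\[
e-p_0,\qquad s-p,\qquad s-p_0,\qquad p_1-p_0
\]
rise and occur in this counterclockwise order, and so all of them lie in $C$.
Applying F2 to both $e-p_0$ and $s-p_0$ shows that every vector in $C$ rises and is
steep. This includes the edge from $p$ aimed at $s$. Finally, $p$ lies in the
triangle with corners $s$, $w$ and $(-u,0)$, so $|ps|\le|ws|<\sqrt2$.

\medskip
This proves the claim. Since every edge rises, the path eventually leaves $\Sigma$,
by an edge $pp'$. The earlier steep edges have total length less than
$1/\sin\beta$, and all other earlier edges point right and stay in $\Sigma$. Hence
the path has length $O(1)$.

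By F1, $pp'$ misses the base. So it meets the vertical line through an endpoint
$f\in\{s,e\}$, at some height $t\in[0,h)$. We check that $pp'$ is aimed at $f$ and
that $|pf|<\sqrt2$. If $f$ was the target, this is part of the claim. Suppose the
target was the other endpoint $f'$. Then $f-p$ lies between $f'-p$ and $p'-p$, so
it is in the same cone. If $f'-p$ makes angle $\alpha$ with the horizontal, then the
edge, which points to the other side, makes an angle larger than $\pi/2-\alpha$
with the horizontal. Its horizontal extent is thus less than $|pf'|\sin\alpha=g$.
So the offset of $p$ and $f$ is less than $g$, and $|pf|<\sqrt2$.

Therefore $(p,p',f)$ is a bridge of height at most $h-t$, and $\Delta\ge t$. Let
$\varphi$ be the angle between $pp'$ and the horizontal. The offset of $p$ and $f$
is at least $m$, so
\[
\Delta\ \ge\ t\ \ge\ m\tan\varphi .
\]
If $\Delta<m\tan\beta$, then $pp'$ is flat. By the claim it arises in Case~1 and
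points right, which gives (i). It lies in a cone other than $G$, and
$\varphi\le\Delta/m$, which gives (ii). All of $P$ lies between heights $0$ and
$t+\sqrt2\,\varphi\le3\Delta/m$, which gives (iii).
\end{proof}

\begin{lemma}\label{lem:channel}
Suppose that a bridge exists, and let $L,\eta>0$. Then there are a frame whose
positive $x$-axis is the direction of a ray of $\C$, a number $h$ with
$1/2<h\le1-\kappa+\eta$, and two paths of opposite colors, such that
\begin{enumerate}
\item[(a)] both paths have edges shorter than $\sqrt2$ and extend from $x\le-L$ to
$x\ge L$;
\item[(b)] one stays within $\eta$ of the line $y=0$, and the other within $\eta$ of
the line $y=h$.
\end{enumerate}
The total length used to reach and to build these paths is bounded in terms of
$\C$, $\kappa$, $L$ and $\eta$.
\end{lemma}
\begin{proof}
Let $J$ be a large integer and let $\varepsilon>0$ be small. Apply
Lemma~\ref{lem:pass} repeatedly. The heights are less than $1$ and never increase.
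So among the first $J\lceil1/\varepsilon\rceil$ applications there are $J$
consecutive ones that lose a total height of at most $\varepsilon$. Denote their
bridges by $(s_j,e_j,w_j)$, for $0\le j\le J$, and their paths by $P_j$. If
$\varepsilon<m\tan\beta$, then (i)--(iii) hold for each of them.

By (i), $w_{j+1}=e_j$, and $P_j$ runs from $w_j$ to $e_{j+1}=w_{j+2}$. Hence
$P_0P_2P_4\cdots$ and $P_1P_3P_5\cdots$ are paths of opposite colors. By (ii), all
the bases, and also some ray of $\C$, have directions within $\varepsilon/m$ of the
first base. Take the $x$-axis along this ray. By (iii), each of the two paths stays
within $O(J\varepsilon)$ of a horizontal line. The distance between the two lines is
the height of the first bridge, up to $O(\varepsilon)$. By F2, $w_{j+1}$ is at least
$m$ ahead of $w_j$ in the direction of the $j$th base. For small $\varepsilon$ it is
therefore at least $m/2$ to the right of $w_j$.

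Choose $J$ in terms of $L$, then $\varepsilon$ in terms of $J$ and $\eta$, and
translate the frame.
\end{proof}

The next lemma sends a path from one side of this channel to the other. A path
that always aims at a fixed target may zigzag below it for a long time while
barely rising. We prevent this with occasional steps that are not aimed at the
target. Such steps also appear in the routing algorithms of~\cite{BCHS,BHST}.

\begin{lemma}\label{lem:climb}
No bridge exists.
\end{lemma}
\begin{proof}
Suppose that one does. Apply Lemma~\ref{lem:channel} with
\[
\tau=(\kappa/8)\sin\beta,\qquad L=10+8/\tau,\qquad \eta=\min\{\kappa/6,\,1/100\}.
\]
Call the frame \emph{split} if the negative $x$-axis is also a ray of $\C$. In that
case the upper half-plane is a union of cones. Otherwise the negative $x$-axis is
interior to a cone, which extends by at most $\pi/4$ on one of its two sides. By
reflecting, we may assume that this is the upper side. Then every cone containing a
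direction in $(0,3\pi/4)$ lies in the upper half-plane, and no such cone contains a
flat vector pointing left.

Call the upper of the two paths the \emph{ceiling}. Start at a node of the lower
path with $|x|\le\sqrt2$. We proceed in rounds, using only rising edges shorter
than $\sqrt2$. Each round has length $O(1)$, rises by at least $\tau$, and moves
horizontally by less than $4$. Within $2/\tau$ rounds the walk must meet the
ceiling, which contradicts F1. It remains to describe a round.

\paragraph{The target.} Consider a ceiling edge that meets the vertical line
through the current node. One of its endpoints has offset less than $1/\sqrt2$, and
hence gap more than $1/\sqrt2$. The walk has not met the ceiling, so it lies below
both endpoints, by more than $0.68$. Let the target $q$ be the right endpoint if its
offset is at most $0.9$. Otherwise let $q$ be the left endpoint, whose offset is
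then less than $0.52$ and whose gap is more than $0.85$.

The round ends with the first edge that brings its total rise to $\tau$ or more.
For a node $p$ before that edge is taken, let $r$ and $g$ be its offset and gap from
$q$. Then $0.6\le g\le1-\kappa/2$, and $r\ge m$ by F2. The steep edges before the
last edge have total length less than
\begin{equation}\label{eq:steep}
\tau/\sin\beta=\kappa/8\le m/8\le1/32 .
\end{equation}

\paragraph{The rule.} Call $p$ a \emph{stop} if its edge aimed at $q$ is flat and
has horizontal extent more than $3r/2$. Suppose that the frame is split, that $p$ is
a stop, and that some higher node lies within distance $1/20$ of $p$. Then we take a
\emph{side step}: we follow an edge from $p$ to a nearest higher node. Such an edge
exists because the upper half-plane is a union of cones. In all other cases we
follow the edge aimed at $q$.

\paragraph{The edges are short and rise.} By F2, a flat edge aimed at $q$ points
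toward the vertical line through $q$. If it passes that line, it ends at an offset
of at most
\begin{equation}\label{eq:over}
\sqrt{g^2+r^2}-r\ \le\ \sqrt{g^2+m^2}-m\ \le\ g-m/2 .
\end{equation}
At a stop we have $3r/2<\sqrt{g^2+r^2}$, so $r<0.9$, and a side step ends at an
offset below $0.95$. Together with~(\ref{eq:steep}), these bounds give
\[
r<\max\{0.95,\ 1-\kappa/2\}+\kappa/8<1
\]
throughout the round. Hence $|pq|<\sqrt2$.

The edge aimed at $q$ rises if the frame is split, or if $p$ is to the left of $q$.
Suppose that the frame is not split and that $p$ is to the right of $q$. The walk
either began on this side, with $r<0.52$ and $g>0.85$, or arrived by a flat edge
satisfying~(\ref{eq:over}). It cannot have arrived by a steep edge, since changing
sides takes horizontal extent at least $2m$. On this side it uses only steep edges.
By~(\ref{eq:steep}), these increase $r$ and decrease $g$ by less than $m/8$ each in
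total. So $r<g$. The direction of $q-p$ is then less than $3\pi/4$, and the edge
aimed at $q$ rises.

\paragraph{The length.} We first show that the edges taken at stops have total
length $O(1)$. If the frame is not split, the walk never returns from the right
side to the left, so there is at most one stop.

Let the frame be split, and let $p,p'$ be consecutive stops among those on one side
of $q$. The vector $p'-p$ rises. It cannot be flat and point toward the vertical
line through $q$. If it did, then since $\beta\le\sigma$ it would lie in the same
cone as the edge from $p$ aimed at $q$. But its length would be at most
$r/\cos\beta<3r/2$, so it would be shorter than that edge, which is impossible.

So each such vector $p'-p$ is steep or increases the offset. The steep ones have
total length less than $\tau/\sin\beta$, and the offset stays in $[0,1]$. Hence
$\sum|pp'|=O(1)$. If we take a side step at $p$, its length is at most $|pp'|$. If
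we do not, then $|pp'|>1/20$, and the edge taken is shorter than
$20\sqrt2\,|pp'|$. The last stop on each side contributes less than $\sqrt2$. This
proves the bound for stops.

A flat edge taken at a node that is not a stop has horizontal extent
$\xi\le3r/2$. It changes the offset to $|r-\xi|\le r-\xi/3$. Every other edge
increases the offset by at most its length, and those other edges have total length
$O(1)$. Therefore the flat edges at non-stops also have total length $O(1)$.

The round starts and remains at offset less than $1$ until its last edge, so it
moves horizontally by less than $2+\sqrt2<4$. This completes the proof.
\end{proof}

\begin{lemma}\label{lem:main}
For each $\kappa\in(0,1/4]$ there is a constant $K=K(\C,\kappa)$ with the following
property. Suppose that $|ab|<\sqrt2$, and that the edge from $a$ aimed at $b$ passes
within distance $1-\kappa$ of $b$. Then there are nodes $p,q$ with
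$\delta(a,p)\le K$, $\delta(b,q)\le K$ and $|pq|<1$.
\end{lemma}
\begin{proof}
Otherwise (S) holds, and this edge forms a bridge with $b$. This contradicts
Lemma~\ref{lem:climb}.
\end{proof}

\begin{theorem}\label{thm:plane}
If $\C$ is a planar cone partition of angle at most $\pi/2$, then $Y(\C)$ is a
spanner.
\end{theorem}
\begin{proof}
Suppose first that four of the rays of $\C$ bound four quadrants. A nearest node in a
quadrant can be found among the nearest nodes in its cones, so $Y(\C)$ contains
$Y_4$, for some way of breaking ties. The theorem of~\cite{BDD} states that $Y_4$ is
a spanner for every way of breaking ties, and we are done.

Assume now that there are no such four rays. For a cone $C$ and a direction $x$ in
its closure, let $\rho_C(x)$ be the largest angle between $x$ and a vector in that
closure. Let $C,C'\in\C$ be such that the interiors of $C$ and $-C'$ overlap. On the
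intersection of their closures, the function
$\min\{\rho_C(x),\rho_{-C'}(x)\}$ is continuous. It could equal $\pi/2$ only if $C$
and $-C'$ were right angles with a common boundary ray $x$. Since they overlap, they
would then be the same quadrant, which we have excluded.

By compactness there is therefore a $c\in(0,\pi/3]$ with the following property. For
any nodes $a,b$, either the edge from $a$ aimed at $b$, or the edge from $b$ aimed at
$a$, makes an angle of at most $\pi/2-c$ with the segment $ab$. Put
\[
\kappa=(1-\cos c)/2,\qquad T=\max\{2/\sin c,\ 2K(\C,\kappa)/\kappa\}.
\]
We prove $\delta(a,b)\le T|ab|$ by induction on $|ab|$. Scale so that
$|ab|=1+\kappa$. By symmetry, assume that the edge $aa'$ aimed at $b$ makes an angle
$\psi\le\pi/2-c$ with $ab$.

\paragraph{Case 1:} $|aa'|\le|ab|\cos\psi$. The Law of Cosines gives
$|a'b|^2\le|ab|^2-|aa'||ab|\cos\psi$, so $|a'b|\le|ab|-\frac12|aa'|\sin c$. By
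induction, $\delta(a,b)\le|aa'|+T|a'b|\le T|ab|$.

\paragraph{Case 2:} $|aa'|>|ab|\cos\psi$. The edge then contains the foot of the
perpendicular from $b$, at distance
\[
|ab|\sin\psi\le(1+\kappa)(1-2\kappa)\le1-\kappa
\]
from $b$. Take $p$ and $q$ from Lemma~\ref{lem:main}. By induction,
$\delta(a,b)\le2K+T|pq|\le T\kappa+T=T|ab|$.
\end{proof}

All of our counterexamples consist of two rows of nodes, as in El~Molla's example
for $Y_3$~\cite{Molla}. They rest on the following observation, which holds in any
dimension.

\begin{proposition}\label{prop:rows}
Let $V$ consist of two rows $a_0,\dots,a_n$ and $b_0,\dots,b_n$. Suppose that for
$0<i<n$, every cone at $a_i$ or $b_i$ that contains a node of the other row also
contains a strictly nearer node of its own row. Then every path between the rows
visits one of $a_0,b_0,a_n,b_n$.
\end{proposition}
Indeed, only these four nodes can select an edge to the other row. In each
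application $\C$ is fixed, the middle nodes of the two rows are at bounded distance
from each other, and they are at distance $\Omega(n)$ from the ends. The stretch
factor is then $\Omega(n)$.

\begin{theorem}\label{thm:planelower}
For every $\theta>\pi/2$ there is a planar cone partition $\C$ of angle at most
$\theta$ such that $Y(\C)$ is not a spanner.
\end{theorem}
\begin{proof}
Let $\gamma>0$ be small, and take rays in the five directions $0$,
$\pm(\pi/2+\gamma)$ and $\pm(3\pi/4-\gamma)$. The widest cone has angle
$\pi/2+2\gamma$. Fix $s<1$ with $\arctan(1/s)<\pi/4+\gamma$. Given $n$, choose
$\tau>0$ small and put
\[
a_i=(is,\ i\tau),\qquad b_i=(is,\ 1-i\tau).
\]
For small $\tau$, consecutive nodes of a row are closer than any two nodes of
different rows. If $j\ge i$, then $b_j-a_i$ lies between the rays $0$ and
$\pi/2+\gamma$, and so does $a_{i+1}-a_i$. If $j<i$, then $b_j-a_i$ lies in the cone
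around the direction $\pi$, and so does $a_{i-1}-a_i$. The situation at $b_i$ is the
mirror image. Now apply Proposition~\ref{prop:rows}.
\end{proof}

\section{$Y(\C)$: in Higher Dimensions}
\label{sec:space}
We first show that $\pi/3$ is the threshold for $d\ge3$, and then bound the number
of cones. We use the following estimate from the appendix of~\cite{BDD}. It concerns
a single triangle, so it holds in every dimension.

\begin{proposition}\label{prop:narrow}
For each $\psi<\pi/3$ there is a constant $t_\psi$ such that, whenever
$|ac|\le|ab|$ and $\angle bac\le\psi$, we have $|bc|\le|ab|-|ac|/t_\psi$.
\end{proposition}
This settles all angles below $\pi/3$ by induction on distance. The next theorem
adds the endpoint, where $t_\psi$ is unbounded.

\begin{theorem}\label{thm:space}
If $\C$ is a cone partition of $\R^d$ of angle at most $\pi/3$, then $Y(\C)$ is a
spanner.
\end{theorem}
\begin{proof}
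The closure of each cone is polyhedral. Within its linear span, it is cut out by the
half-spaces that separate it from the other cones of full dimension there. Let $E$
be the finite set of extreme rays of these closures.

Let $x,y$ be unit vectors in one closure, with $x$ not on an extreme ray. Then
$x=\sum\lambda_ie_i$ for extreme unit vectors $e_i$, with $\lambda_i\ge0$ and
$\sum\lambda_i>1$. Hence $x\cdot y\ge\frac12\sum\lambda_i>\frac12$. Fix
$\eta\le1/(400|E|)$ so small that no direction is within angle $\eta$ of two rays of
$E$. By compactness there is a $\psi<\pi/3$ such that a direction at angle at least
$\eta$ from all of $E$ is within angle $\psi$ of every vector in its cone.

We prove $\delta(a,b)\le T|ab|$ by induction on $|ab|$. Let $b=0$ and $|a|=1$. For
each ray in $E$, its \emph{zone} is the set of nodes $p$ with $0.9<|p|\le1$ such that
$-p$ makes an angle smaller than $\eta$ with the ray. Start at $a$, and move as
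follows until the current node $p$ has $|p|\le0.9$.
\begin{enumerate}
\item If $p$ is in no zone, follow the edge aimed at $b$. By
Proposition~\ref{prop:narrow}, $|p|$ decreases by at least $1/t_\psi$ times the length
of the edge.
\item If $p$ has least norm in its zone, follow the edge aimed at $b$. Its angle with
$-p$ is less than $\pi/3$, so $|p|$ strictly decreases.
\item Otherwise let $p^*$ have least norm in the zone of $p$. If $|pp^*|\le20\eta$,
\emph{jump} to $p^*$, using the path given by the inductive hypothesis.
\item If instead $|pp^*|>20\eta$, follow the edge aimed at $p^*$. Since $|p^*|<|p|$,
and $p^*$ is within $2\eta$ of the line $pb$, we have $\angle p^*pb<6^\circ$. So the
edge makes an angle of less than $66^\circ$ with $-p$. Its length $\ell$ is at most
$|pp^*|<0.11$. By the Law of Cosines, $|p|^2$ decreases by at least
$\ell(1.8\cos66^\circ-0.11)>0.6\ell$. Thus $|p|$ decreases by at least $0.3\ell$.
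\end{enumerate}
Every move decreases the norm, so moves~2 and~3 each occur at most once per zone. The
edges followed therefore have total length at most $K=|E|+\max\{t_\psi,4\}$, and the
jumps cover a total distance of at most $20\eta|E|\le0.05$. Applying the inductive
hypothesis to the jumps, and to the final node and $b$, gives
\[
\delta(a,b)\le K+0.05\,T+0.9\,T\le T
\]
for $T=20K$.
\end{proof}

In Theorem~\ref{thm:planelower} the two rows converge in one direction, which lets
them use different cones there. They then diverge in the other direction, where they
must share a wide cone. A third dimension removes this constraint.

\begin{theorem}\label{thm:spacelower}
For every $d\ge3$ and $\theta>\pi/3$ there is a cone partition $\C$ of $\R^d$ of angle
at most $\theta$ such that $Y(\C)$ is not a spanner.
\end{theorem}
\begin{proof}
Call the first three coordinates $x,y,z$, and let $\gamma>0$ be small. Let $D$ be the
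double cone in which $|y|\le(\sqrt3+3\gamma)|x|$ and every coordinate after the second
is at most $\gamma|x|$ in absolute value. Cut the half $x>0$ of $D$ along $y+z=0$, and
cut the half $x<0$ along $y-z=0$. As $\gamma\to0$, each of the four resulting convex
cones tends to a planar sector of angle $\pi/3$. Fix $\gamma$ so that their angles are
less than $\theta$. Finitely many hyperplanes divide the rest of space into convex
cones of angle less than $\theta$. This defines $\C$.

Given $n$, choose $\tau>0$ small and put
\[
a_i=(i,\ 0,\ i\tau),\qquad
b_i=\bigl(i+\tfrac12,\ \tfrac{\sqrt3}{2}+\gamma,\ -i\tau\bigr),
\]
with all other coordinates zero. Each vector $b_j-a_i$ lies in $D$, has $y+z>0$ and
$y-z>0$, and is longer than $1+\gamma/2$. If it has $x>0$, it shares a cone with
$a_{i+1}-a_i=(1,0,\tau)$. If it has $x<0$, it shares a cone with
$a_{i-1}-a_i=(-1,0,-\tau)$. Both of these vectors are shorter than $b_j-a_i$ when
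$\tau$ is small. The same holds at $b_i$, with the signs of $y$ and $z$ reversed. Now
apply Proposition~\ref{prop:rows}.
\end{proof}

Theorem~\ref{thm:spacelower} concerns particular partitions. With too few cones,
\emph{every} partition fails, because of the following obstruction.

\begin{lemma}\label{lem:wide}
Suppose that unit vectors $x$ and $y$ make an angle larger than $2\pi/3$, that both lie
in one cone $C\in\C$, and that $-x$ and $-y$ both lie in one cone $C'\in\C$. Then
$Y(\C)$ is not a spanner.
\end{lemma}
\begin{proof}
Let $u=x+y$. Then $u\in C$, $-u\in C'$ and $0<|u|<1$. Put $a_i=iu$ and $b_i=x+iu$.
Every vector from one row to the other has the form $\pm(x+ju)$ for an integer $j$.
Since
\[
x+ju=(j+1)x+jy,
\]
such a vector is a combination of $x$ and $y$ whose coefficients are both nonnegative
or both nonpositive. So it lies in $C$ or in $C'$. Moreover
$x+ju=\frac12(x-y)+(j+\frac12)u$, and the two terms are orthogonal. Its length is
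therefore least for $j\in\{0,-1\}$, where it equals $1$. The neighbors at $\pm u$ in a
node's own row are nearer, and Proposition~\ref{prop:rows} applies.
\end{proof}

We find $x$ and $y$ by comparing volumes. Rold\'an-Pensado and Sober\'on~\cite{RS}
used a related comparison to show that a convex partition into parts of equal measure
needs exponentially many parts if every hyperplane is to avoid one of them. Here the
cones need not have equal measure.

\begin{theorem}\label{thm:count}
If $\C$ is a cone partition of $\R^d$ into $k<(4/3)^{d/4}$ cones, then $Y(\C)$ is not a
spanner. The least number of cones that gives a spanner is thus between $(4/3)^{d/4}$
and $2^{d+o(d)}$.
\end{theorem}
\begin{proof}
Let $B$ be the unit ball. The $k^2$ convex sets $B\cap C\cap(-C')$, for $C,C'\in\C$,
cover $B\setminus\{0\}$. One of them, $S$, has volume at least
\[
\operatorname{vol}(B)/k^2>(\sqrt3/2)^d\operatorname{vol}(B).
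\]
By the isodiametric inequality, a set of diameter at most $\sqrt3$ has volume at most
that of a ball of radius $\sqrt3/2$. So $S$ contains two points at distance more than
$\sqrt3$. They lie in $B$, so their directions make an angle larger than $2\pi/3$. Now
apply Lemma~\ref{lem:wide}.

For the upper bound, Rogers~\cite{Rogers} showed that the unit sphere can be covered by
$2^{d+o(d)}$ caps of angular radius less than $\pi/6$. Assign each direction to the
nearest cap center, breaking ties by index. This gives convex cones of angle at most
$\pi/3$, and Theorem~\ref{thm:space} applies.
\end{proof}

\section{Conclusion}
Theorems~\ref{thm:plane}--\ref{thm:spacelower} identify the widest angle that
guarantees a Yao spanner in every dimension: it is $\pi/2$ for $d=2$ and $\pi/3$ for
$d\ge3$. The stretch factor in Theorem~\ref{thm:plane} depends on the partition, and we
have not tried to optimize it. We do not know whether one constant serves for all planar
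partitions of angle at most $\pi/2$. Theorem~\ref{thm:count} shows that the number of
cones must grow exponentially with the dimension, but it leaves the base of the
exponential undetermined between $(4/3)^{1/4}\approx1.07$ and $2$.

\end{document}
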